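\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{OP}{Open problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}

\title{Large blow-up sets with prescribed volume for the $Q$-curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m\ge2$ and let $\vp\le 0$, $\vp\not\equiv0$, solve $\Delta^m\vp=0$ in a domain $\Omega\subset\R^{2m}$. Hyder, Iula and Martinazzi constructed solutions of $(-\Delta)^mu_k=V_ke^{2mu_k}$ which tend to $+\infty$ on the zero set of $\vp$ and to $-\infty$ elsewhere, with volumes $\int_\Omega e^{2mu_k}dx$ tending to zero. We show that the volumes can be prescribed arbitrarily, for every $\vp$ and all bounded measurable $V_k$, as soon as $\R^{2m}\setminus\Omega$ has positive logarithmic capacity. For $m\ge3$ the same is true in every domain, including $\R^{2m}$, for a class of zero sets of dimension at least two. In general, if $\vp$ has a zero, one can prescribe every volume below $\Lambda_1/(2\|V_k\|_{L^\infty})$, where $\Lambda_1$ is the total $Q$-curvature of the round sphere, and this is optimal for solutions with limit profile $\vp$. For $V_k\equiv1$ on $\R^4$ we find the exact range of volumes for each such $\vp$. For a hyperplane it is $(0,\frac34\Lambda_1]$. In particular, the first open problem of Hyder, Iula and Martinazzi has a negative answer in general, and a positive answer for positive curvatures on bounded domains.
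\end{abstract}

\section{Introduction and main results}

In the plane, solutions of Liouville's equation with bounded curvature and bounded area can tend to $+\infty$ only at finitely many points, by the work of Brezis and Merle \cite{BM}. In higher dimension the blow-up set can be a hypersurface. The subject of this paper is the volume that such a sequence of solutions can have.

Let $m\ge 2$, $n:=2m$, and let $\Omega\subset\R^n$ be open and connected. For $V_k\in L^\infty(\Omega)$ and $v_k>0$ we look for weak solutions $u_k\in C^{n-1}(\Omega)$ of
\begin{equation}\label{eq}
(-\Delta)^mu_k=V_ke^{nu_k}\quad\text{in }\Omega,
\end{equation}
\begin{equation}\label{vol}
\int_\Omega e^{nu_k}dx=v_k .
\end{equation}
The metric $e^{2u_k}|dx|^2$ then has $Q$-curvature $V_k$ and volume $v_k$. If $\inf V_k>0$ we also consider, in place of \eqref{vol}, the condition
\begin{equation}\label{curv}
\int_\Omega V_ke^{nu_k}dx=v_k .
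\end{equation}
Set $\Lambda_1:=(n-1)!\,|S^n|$ and $\gamma:=\Lambda_1/2$, so that $(-\Delta)^m\log\frac1{|x|}=\gamma\delta_0$. We call $h$ polyharmonic if $\Delta^mh=0$, and we write
\begin{gather*}
\K(\Omega):=\{\vp\in C^\infty(\Omega):\ \Delta^m\vp=0,\ \vp\le0,\ \vp\not\equiv0\},\\
S_\vp:=\{x\in\Omega:\vp(x)=0\},\qquad S_\vp^*:=S_\vp\cup\Big\{x\in\de\Omega:\lim_{\Omega\ni y\to x}\vp(y)=0\Big\}.
\end{gather*}

\begin{thmx}[Adimurthi--Robert--Struwe \cite{ARS}, Martinazzi \cite{Mar1}]\label{thmA}
Let $u_k$ solve \eqref{eq}--\eqref{vol} with $\|V_k\|_{L^\infty}+v_k\le C$. Then there is a finite set $S_1$ such that a subsequence either is bounded in $C^{n-1}_\loc(\Omega\setminus S_1)$, or satisfies $u_k/\beta_k\to\vp$ locally uniformly in $\Omega\setminus(S_1\cup S_\vp)$, for some $\beta_k\to\infty$ and $\vp\in\K(\Omega\setminus S_1)$.
\end{thmx}

Given $\vp\in\K(\Omega)$, we say that $(u_k)$ \emph{blows up along $\vp$} if
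\begin{equation}\label{blow}
u_k\to+\infty\ \text{ loc.\ unif.\ on }S_\vp^*,\qquad u_k\to-\infty\ \text{ loc.\ unif.\ in }\Omega\setminus S_\vp,
\end{equation}
\begin{equation}\label{prof}
u_k/\beta_k\to\vp\ \text{ loc.\ unif.\ in }\Omega\setminus S_\vp,\quad\text{for some }\beta_k\to\infty .
\end{equation}
In our constructions $u_k-\beta_k\vp$ extends continuously to $\R^n$, and this defines $u_k$ on $S^*_\vp$. The following converse to Theorem \ref{thmA} is our starting point.

\begin{thmx}[Hyder--Iula--Martinazzi \cite{HIM}]\label{thmB}
Let $\vp\in\K(\Omega)$ and $\|V_k\|_{L^\infty}\le C$.
\begin{itemize}
\item[(i)] There are solutions of \eqref{eq} which satisfy \eqref{blow} and $\int_\Omega e^{nu_k}dx\to0$.
\item[(ii)] If $S_\vp^*\neq\emptyset$, $V_k\ge a>0$ and $0<\Lambda<\Lambda_1/2$, there are solutions of \eqref{eq} which satisfy \eqref{blow} and $\int_\Omega V_ke^{nu_k}dx=\Lambda$.
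\end{itemize}
\end{thmx}

Part (ii) is proved in \cite{HIM} under a weaker positivity assumption, and Open problem 1 of that paper asks whether the bound $\Lambda<\Lambda_1/2$ can be dropped. Radially symmetric solutions with large total curvature which blow up on a sphere were found in \cite{HIM} and by Hyder and Martinazzi \cite{HM}.

Our first result removes every restriction on the volume, for all domains whose complement is not extremely small. Recall that a closed set has positive logarithmic capacity if and only if it carries a compactly supported probability measure $\nu$ whose potential $\int\log\frac1{|x-y|}d\nu(y)$ is finite and continuous on $\R^n$ (see \cite{Lan}). Every closed set of positive Hausdorff dimension has this property.

\begin{thm}\label{t1}
Assume that $\R^n\setminus\Omega$ has positive logarithmic capacity, for instance that $\Omega$ is bounded. Let $\vp\in\K(\Omega)$, $V_k\in L^\infty(\Omega)$ and $v_k>0$ be arbitrary. Then there are solutions of \eqref{eq}--\eqref{vol} which blow up along $\vp$. If $\inf V_k>0$ for each $k$, then \eqref{vol} can be replaced by \eqref{curv}.
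\end{thm}

The functions $V_k$ may change sign, and neither $(V_k)$ nor $(v_k)$ has to be a bounded sequence. As in \cite{HIM}, we perturb a large multiple of $\vp$ and use a fixed point theorem. The new step is to divide the volume into $N$ pieces, each small enough for the estimate of Brezis and Merle, and to control the pieces with $N$ polyharmonic functions which do not spoil \eqref{blow}.

We say that the volume \emph{concentrates at} $p$ if $\int_{\Omega\setminus B_\delta(p)}e^{nu_k}dx\to0$ for all $\delta>0$. In the proof of Theorem \ref{t1} it concentrates at a boundary point. Some escape to the boundary is unavoidable in this generality: if $\Omega=B_1$, $\vp=-|x|^2$, $V_k\equiv1$ and $v_k\le C$, the results of Hyder \cite{H2} show that at most $\Lambda_1$ stays in the interior. When $S_\vp$ is large, the same method keeps all the volume on $S_\vp$.

\begin{thm}\label{t2}
Let $\Omega$ be bounded and let $\vp\in\K(\Omega)$ satisfy $|\vp|^{-c}\in L^1(\Omega)$ for some $c>0$. Let $Z:=\{x\in\overline\Omega:\limsup_{y\to x}\vp(y)=0\}$ and let $D$ be the unbounded component of $\R^n\setminus Z$. If $x_0\in S_\vp$ is an accumulation point of $\de D$, then the solutions in Theorem \ref{t1} can be chosen so that the volume concentrates at $x_0$.
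\end{thm}

Since $\vp$ is real analytic, the hypotheses hold for some $x_0$ whenever $S_\vp$ is infinite and $\limsup_{x\to\de\Omega}\vp(x)<0$.

We next turn to arbitrary domains, the main case being $\Omega=\R^n$.

\begin{thm}\label{t3}
Let $\Omega$ be any domain and let $\vp\in\K(\Omega)$ with $S_\vp\ne\emptyset$. If $v_k\|V_k\|_{L^\infty}<\Lambda_1/2$ for each $k$, there are solutions of \eqref{eq}--\eqref{vol} which blow up along $\vp$.
\end{thm}

The constant $\Lambda_1/2$ cannot be improved, even for $V_k\equiv1$. This follows from a complete answer in $\R^4$. By the Liouville theorem in \cite{Mar0}, a function in $\K(\R^4)$ which has a zero is, after a rigid motion,
\begin{equation}\label{quad}
\vp(x)=-\sum_{j=d+1}^4b_jx_j^2,\qquad b_j>0,\quad d=\dim S_\vp\in\{0,1,2,3\}.
\end{equation}

\begin{thm}\label{t4}
Let $\Omega=\R^4$, $V_k\equiv1$ and $v_k\equiv\Lambda>0$, and let $\vp$ be as in \eqref{quad}. Solutions of \eqref{eq}--\eqref{vol} which blow up along $\vp$ exist if and only if
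\[
\Lambda<\Lambda_1\ \ (d=0),\quad \Lambda<\tfrac12\Lambda_1\ \ (d=1),\quad \Lambda\le\tfrac12\Lambda_1\ \ (d=2),\quad \Lambda\le\tfrac34\Lambda_1\ \ (d=3).
\]
If $\Lambda>\frac34\Lambda_1$, no sequence of solutions tends to $+\infty$ uniformly on a segment.
\end{thm}

The last statement does not involve \eqref{prof}. Hence Theorem \ref{thmB}(ii) fails already for $\Lambda\in(\frac34\Lambda_1,\Lambda_1)$. These values are below Lin's bound $\Lambda\le\Lambda_1$ \cite{Lin}, and for each of them Wei and Ye \cite{WY} constructed many solutions.

For $m\ge3$ polynomials of degree four are polyharmonic. They are responsible for the radial solutions with large volume in \cite{Mar2,H1,HM}. They also remove the thresholds of Theorem \ref{t4} for large zero sets, with no symmetry assumption and in every domain.

\begin{thm}\label{t5}
Let $m\ge3$, let $\Omega$ be any domain and let $\vp\in\K(\Omega)$. Assume that near some $x_0\in S_\vp$
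\begin{equation}\label{normal}
\vp=-|\tau|^{2j},
\end{equation}
where $j\ge1$ is an integer and $\tau$ is a smooth submersion into $\R^l$, $1\le l\le n-2$. Then for arbitrary $V_k\in L^\infty(\Omega)$ and $v_k>0$ there are solutions of \eqref{eq}--\eqref{vol} which satisfy \eqref{prof} and whose volume concentrates at $x_0$. If in addition
\begin{equation}\label{integ}
|\vp|^{-c}\in L^1(\Omega\cap B_R)\quad\text{for all }0<c<\frac l{2j}\text{ and }R>0,
\end{equation}
they can be chosen to blow up along $\vp$. If $\inf V_k>0$ for each $k$, then \eqref{vol} can be replaced by \eqref{curv}.
\end{thm}

By analyticity, \eqref{normal} holds with $l=1$ at a generic point of any hypersurface contained in $S_\vp$. Both \eqref{normal} and \eqref{integ} hold on $\R^n$ for $\vp=-x_1^2-\dots-x_l^2$. They also hold for $\vp=-F^2$, if $F$ is a polynomial of degree at most $m-1$ which has zeros and whose gradient does not vanish at them. The proof gathers the volume near a small ellipse in $S_\vp$. On an ellipse the limit problem has an explicit solution for every volume, and a suitable eccentricity makes this solution non-degenerate.

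Some condition on $\vp$ is needed on $\R^n$ also when $m\ge 3$, see Remark \ref{rem}. Our results do not identify the weakest one.

\begin{OP}
Does Theorem \ref{t5} give \eqref{blow} without assumption \eqref{integ}? Does it hold when $S_\vp$ is a curve?
\end{OP}

Below, $C$ denotes positive constants which need not be the same at each occurrence. In the proofs of Theorems \ref{t1}, \ref{t2}, \ref{t3} and \ref{t5} we freeze $k$ and write $V=V_k$, $v=v_k$. We put $W:=1$ when \eqref{vol} is prescribed and $W:=V$ when \eqref{curv} is prescribed. In both cases the constraint reads $\int_\Omega We^{nu}dx=v$.

\section{Proof of Theorem \ref{t1}}

\subsection{Dividing the volume}

Let $b:=\|V/W\|_{L^\infty}$. For $0\le f\in L^1(\Omega)$ define
\[
w_f(x):=\frac1\gamma\int_\Omega\log\Big(\frac{1+|y|}{|x-y|}\Big)\frac{V(y)}{W(y)}f(y)\,dy,
\]
so that $(-\Delta)^mw_f=Vf/W$ in $\Omega$. The kernel satisfies
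\begin{equation}\label{kernel}
\Big|\log\frac{1+|y|}{|x-y|}-\log^+\frac1{|x-y|}\Big|\le\log(2+|x|).
\end{equation}
As in \cite{BM}, Jensen's inequality shows that a positive measure $\omega$ of mass at most $a<1$ satisfies, on every unit ball $B$,
\begin{equation}\label{jensen}
\int_B\exp\Big(n\int\log^+\frac1{|x-y|}\,d\omega(y)\Big)dx\le C(a).
\end{equation}

\begin{lem}\label{wells}
Let $0<\ve\le\frac1{40}$ and $N\ge2$ satisfy $2bv\le\ve\gamma N$. Let $U_1,\dots,U_N$ be open balls with disjoint closures which meet $\Omega$. Set $\Omega_i:=\Omega\cap U_i$ and $\Omega_0:=\Omega\setminus\bigcup U_i$. There are $\theta,C>0$, depending only on these data and on $V,W,v$, with the following property.

Let $h,\eta_1,\dots,\eta_N$ be polyharmonic in $\Omega$ and put $g_t:=h+\sum t_i\eta_i$ for $t\in[0,1]^N$. Assume that $\sup_{t,x}(g_t(x)+|x|^2/2)<\infty$, and that for all $t$ and $1\le i\le N$
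\begin{gather}
\int_{\Omega_0}e^{2ng_t+|x|^2}dx\le\theta,\qquad\int_{\Omega_i}e^{2ng_t}dx\le\theta\quad\text{if }t_i=0,\label{small}\\
\int_{\Omega_i}e^{ng_t/2}dx\ge\frac1\theta\quad\text{if }t_i=1.\label{large}
\end{gather}
Then there are $t\in[0,1]^N$ and $w\in C^{n-1}(\R^n)$ such that $u=g_t+w$ satisfies
\[
(-\Delta)^mu=Ve^{nu},\qquad\int_\Omega We^{nu}dx=v,\qquad\int_{\Omega_0}We^{nu}dx\le\frac vN .
\]
Moreover, for all $x\in\R^n$ and $0<\rho<1$,
\begin{equation}\label{point}
|w(x)|\le\ve\log\frac1\rho+C(2+|x|)^C\Big(1+\rho^{n/3}\|e^{ng_t}\|_{L^4(\Omega\cap B_\rho(x))}\Big).
\end{equation}
\end{lem}

\begin{proof}
Call $f\ge0$ admissible if $\int_{\Omega_i}f\le v/N$ for $0\le i\le N$. Every ball of some fixed small radius meets at most one $U_i$, so the measure $\frac b\gamma f\,dx$ gives it mass at most $\ve$. By \eqref{kernel}, \eqref{jensen} and a covering argument,
\begin{equation}\label{L4}
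\int_{B_1(x)}e^{4n|w_f|}dy\le C(2+|x|)^C
\end{equation}
for all admissible $f$. Put $F:=We^{n(g_t+w_f)}$ and $\mu_i:=\int_{\Omega_i}F\,dx$. By \eqref{small}, \eqref{L4} and the Cauchy--Schwarz inequality, $\mu_0\le C\sqrt\theta$, and $\mu_i\le C\sqrt\theta$ if $t_i=0$. If $t_i=1$, then
\[
\theta^{-2}\le\int_{\Omega_i}e^{n(g_t+w_f)}dx\int_{\Omega_i}e^{-nw_f}dx\le C\mu_i .
\]
Thus for small $\theta$ we have $\mu_0<v/N$ and
\begin{equation}\label{faces}
\mu_i<\frac{v-\mu_0}N\quad\text{if }t_i=0,\qquad\mu_i>\frac{v-\mu_0}N\quad\text{if }t_i=1 .
\end{equation}
Also $\|e^{|x|}F\|_{L^2}\le M$, where $M$ depends on $h$ and the $\eta_i$, but not on $f$ or $t$.

Let $\mathcal F$ be the set of admissible $f$ with $\|e^{|x|}f\|_{L^2}\le M$. It is convex, and it is compact and metrizable in the weak topology of this weighted space. Define a map $(f,t)\mapsto(f',t')$ of $\mathcal F\times[0,1]^N$ into itself as follows. On $\Omega_i$, $0\le i\le N$, let $f':=F/\max\{1,N\mu_i/v\}$. Let $t_i'$ be the point of $[0,1]$ nearest to $t_i+(v-\mu_0)/N-\mu_i$. On $\mathcal F$ we have $|w_f|\le C(M)\log(2+|x|)$, and weak convergence of $f$ implies pointwise convergence of $w_f$. So the map is continuous by dominated convergence, and the Schauder--Tychonoff theorem gives a fixed point.

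At the fixed point, \eqref{faces} forces $0<t_i<1$. Hence $\mu_i=(v-\mu_0)/N\le v/N$ for $i\ge1$. Therefore $f=F$ and $\int_\Omega F=v$, and we take $w:=w_f$.

To prove \eqref{point} we use \eqref{kernel}. The integral of $\frac b\gamma f(y)\log^+\frac1{|x-y|}$ outside $B_\rho(x)$ is at most $C+\ve\log\frac1\rho$. Inside $B_\rho(x)$ we write $f=We^{ng_t}e^{nw}$ and use H\"older's inequality, \eqref{L4} and the bound $\|\log|\cdot|\|_{L^2(B_\rho)}\le C\rho^{n/3}$.
\end{proof}

\subsection{Polyharmonic functions peaking at the boundary}

Let $E:=\R^n\setminus\Omega$. If a positive measure $\nu$ has a continuous logarithmic potential, then so does $\chi\nu$ for every bounded Borel function $\chi$. Indeed, if $0\le\chi\le1$, the potentials of $\chi\nu$ and $(1-\chi)\nu$ are lower semicontinuous and have a continuous sum.

\begin{lem}\label{points}
There are a finite positive measure $\nu$, with compact support in $E$ and continuous logarithmic potential, and distinct points $p_i\in\de\Omega$ converging to some $p\in\de\Omega$, such that every neighbourhood of each $p_i$ contains a ball $B$ with $\nu(B)>0$ and $|B\cap\Omega|\ge|B|/2$.
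\end{lem}

\begin{proof}
It suffices to find $\nu$ and an infinite bounded set of points with the last property. If $|E|=0$, take $\nu$ from the definition of positive capacity. It has no atoms, so its support is infinite, and every point of the support will do.

If $|E|>0$, some ball $B_R$ contains infinitely many disjoint parallel segments, each joining a density point of $E$ to a point of $\Omega$. Let $\nu$ be Lebesgue measure on $E\cap B_{R+1}$. By continuity, for each segment and all small $r$ there is a point $x_r$ on the segment with $|B_r(x_r)\cap E|=|B_r|/2$. On each segment take a limit point of $x_r$ as $r\to0$.
\end{proof}

\begin{lem}\label{peak}
Let $U=B_\delta(p_i)$, $h\in C^0(\Omega)$ and $T>0$. The inequality
\begin{equation}\label{T}
\int_{U\cap\Omega}e^{n(h+\eta)/2}dx\ge T
\end{equation}
can be achieved with $\eta$ continuous on $\R^n$ and polyharmonic in $\Omega$, in each of the following ways.
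\begin{itemize}
\item[(a)] With $\eta$ bounded and $|\eta|\le1$ outside $U$.
\item[(b)] If $h$ is bounded below on $U\cap\Omega$, with $\eta(x)=3\int\log\frac1{|x-y|}d\nu'(y)$ for a probability measure $\nu'$ on $E\cap B_{\delta/2}(p_i)$.
\end{itemize}
\end{lem}

\begin{proof}
For (b), let $B\subset B_{\delta/2}(p_i)$ be a ball of radius $r$ as in Lemma \ref{points}, and let $\nu':=\nu|_B/\nu(B)$. The integral in \eqref{T} is at least $r^{n}r^{-3n/2}/C$, which tends to infinity as $r\to0$.

For (a), assume $p_i=0$. Let $X$ be the space of functions $\eta(x)=\int\log|x-y|\,\chi(y)\,d\nu(y)$, where $\chi$ is bounded, vanishes outside $B_{\delta/4}$ and satisfies $\int\chi\,d\nu=0$. These functions are continuous, vanish at infinity and are polyharmonic in $\Omega$. Put $\|\eta\|:=\sup_{\R^n\setminus U}|\eta|$.

Suppose that \eqref{T} fails for all $\eta\in X$ with $\|\eta\|\le1$. Applying this to $\pm\eta$, we see that these functions are bounded in $L^1_\loc(U\cap\Omega)$. Interior estimates give $|\eta(x)|\le C_x\|\eta\|$ for $x\in U\cap\Omega$ and $\eta\in X$. By the Hahn--Banach and Riesz theorems there is a finite signed measure $\sigma_x$ on $\R^n\setminus U$ with $\eta(x)=\int\eta\,d\sigma_x$ for all $\eta\in X$. Since $\chi$ is arbitrary, there is a constant $c_x$ such that for all $y\in F:=B_{\delta/4}\cap\supp\nu$
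\begin{equation}\label{holo}
(y-x)\cdot(y-x)=\exp\Big(c_x+\int\log\frac{(z-y)\cdot(z-y)}{|z|^2}\,d\sigma_x(z)\Big).
\end{equation}
Extend the dot product bilinearly to $\mathbb C^n$. If $y\in\mathbb C^n$ and $|y|<\delta/4$, the quotient in \eqref{holo} differs from $1$ by at most $9/16$. So both sides are holomorphic in this complex ball. Let $Y$ be the analytic subset of the ball on which \eqref{holo} holds for all $x\in U\cap\Omega$.

The set $Y$ contains $F$. The origin is a non-isolated point of $F$, because $\nu$ has no atoms. Hence $0$ lies in the closure of $Y\setminus\{y\cdot y=0\}$. By the curve selection lemma for complex analytic sets, there is a holomorphic map $\zeta$ from the unit disc into $Y$ with $\zeta(0)=0$ and $\zeta\cdot\zeta\not\equiv0$. By \eqref{holo}, the functions $(\zeta-x)\cdot(\zeta-x)$ have no zeros. As $\Omega\ni x\to0$ they converge uniformly to $\zeta\cdot\zeta$, which has a zero. This contradicts Hurwitz's theorem.
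\end{proof}

\subsection{Conclusion}

Take $\ve=\frac1{40}$ and $N$ as in Lemma \ref{wells}, with $N\ge kv/\inf W$. Let $U_1,\dots,U_N\subset B_{1/k}(p)$ be balls with disjoint closures, centred at $N$ of the points $p_i$. If $p\in S_\vp^*$, we take them so close to $p$ that $\vp$ is bounded on each $\Omega_i$. Put
\[
h:=\beta\vp+\kappa-|x|^2,
\]
where first $\kappa$ and then $\beta$ will be chosen large. The constants $C$ below may depend on $k$, but not on $\kappa$ or $\beta$.

We choose $\eta_i$ by Lemma \ref{peak}(a) if $p\notin S^*_\vp$, and by Lemma \ref{peak}(b) if $p\in S^*_\vp$. In both cases $\eta_i$ is bounded above, and $|\eta_i|\le C\log(2+|x|)$ outside $U_i$, whatever $h$ and $T$ are. Since $|S_\vp|=0$, dominated convergence gives \eqref{small} for $\beta\ge\beta_0(\kappa)$. For large $T$ we also have \eqref{large}. Lemma \ref{wells} provides a solution
\[
u=\beta\vp+\kappa-|x|^2+H+w,\qquad H:=\sum t_i\eta_i .
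\]

If $p\in S^*_\vp$, then $H(x)=\int\log\frac1{|x-z|}d\omega(z)$ for a positive measure $\omega$ on $B_{1/k}(p)$ of mass at most $3N$, and we put $D_k:=B_k$. If $p\notin S_\vp^*$, we put $\omega:=0$ and $D_k:=B_k\setminus B_{2/k}(p)$. Let $H_+(x):=\int\log^+\frac1{|x-z|}d\omega(z)$. In both cases $|H-H_+|\le C$ on $D_k$.

Fix $x\in D_k$ and define $\rho$ by $\log\frac1\rho=20(\kappa+H_+(x))$. For large $\kappa$ we have $\rho<\min\{\frac14,\frac1k\}$. Then for $y\in B_\rho(x)$
\[
H(y)\le C+H_+(x)+\int_{B_{\sqrt\rho}(x)}\log^+\frac1{|y-z|}\,d\omega(z),
\]
while $\omega(B_{\sqrt\rho}(x))\le 2H_+(x)/\log\frac1\rho\le\frac1{10}$. By \eqref{jensen},
\[
\|e^{ng_t}\|_{L^4(\Omega\cap B_\rho(x))}\le Ce^{n(\kappa+H_+(x))}=C\rho^{-n/20}.
\]
So \eqref{point} gives $|w(x)|\le C+\frac12(\kappa+H_+(x))$, and therefore
\[
\frac\kappa2-C\le u-\beta\vp\le\frac32(\kappa+H_+)+C\quad\text{on }D_k .
\]
Moreover $H_+\le C$ outside $B_{2/k}(p)$. Choosing $\kappa$ and then $\beta=\beta_k\ge k$ large, we obtain a solution $u_k$ with
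\[
u_k-\beta_k\vp\ge k\ \text{ on }D_k,\qquad|u_k-\beta_k\vp|\le\beta_k/k\ \text{ on }B_k\setminus B_{2/k}(p).
\]
The point $p\in\de\Omega$ does not depend on $k$, and every point of $S^*_\vp$ has a neighbourhood contained in $D_k$ for all large $k$. Hence \eqref{blow} and \eqref{prof} hold. \hfill$\square$

\section{Proof of Theorems \ref{t2} and \ref{t3}}

\noindent\emph{Proof of Theorem \ref{t2}.}
Let $s:=\min\{1,\frac c{8n}\}$ and $\ve:=s/45$. Take $N\ge kv/\inf W$ as in Lemma \ref{wells}. Let $U_1,\dots,U_N\subset\Omega\cap B_{1/k}(x_0)$ be balls with disjoint closures, centred on $\de D$. Pick $y_i\in D$ close to the centre of $U_i$, and let $x_i$ be a point of $Z$ nearest to $y_i$. If $y_i$ is close enough to the centre, then $x_i\in S_\vp\cap U_i$ and the harmonic function
\[
x\mapsto3\,|x_i-y_i|^{n-2}|x-y_i|^{2-n}
\]
is at most $\frac s{8N}$ outside $U_i$. On $Z$ it takes values in $(0,3]$. Its pole lies in $D$, so by Runge's theorem for harmonic functions \cite[Section 2.6]{AG} it is a uniform limit on the compact set $Z$ of harmonic polynomials. We obtain harmonic polynomials $\psi_i$ and an open neighbourhood $Z'$ of $Z$ such that $\psi_i(x_i)>3-\frac s3$ and
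\[
-\frac s{3N}\le\psi_i\le3+\frac s{3N}\ \text{ on }Z',\qquad|\psi_i|\le\frac s{3N}\ \text{ on }Z'\setminus U_i .
\]

Let $L:=\log\beta$, $h:=\beta\vp+sL$ and $\eta_i:=L\psi_i$. Since $\sup_{\Omega\setminus Z'}\vp<0$, for large $\beta$ we have $g_t\le-\beta/C$ on $\Omega\setminus Z'$, and $g_t\le5L$ on $\Omega$. We have $g_t\le\beta\vp+2sL$ on $\Omega_0\cap Z'$, and also on $\Omega_i\cap Z'$ if $t_i=0$. As $\int_\Omega e^{2n\beta\vp}dx\le C\beta^{-c}$ and $4ns<c$, condition \eqref{small} holds for large $\beta$. If $t_i=1$, then $g_t\ge3L-C$ on $B_{1/\beta}(x_i)$, which gives \eqref{large}.

Apply Lemma \ref{wells} and use \eqref{point} with $\rho=\beta^{-15}$. We get $|w|\le\frac s3L+C$ on $\overline\Omega$. Hence $u-\beta\vp\ge\frac s3L-C$ on $Z\supset S^*_\vp$, and $|u-\beta\vp|\le CL$ on $\Omega$. It remains to take $\beta=\beta_k$ large. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem \ref{t3}.}
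Here $W=1$ and $\ve:=bv/\gamma<1$. Fix $p>1$ with $p\ve<1$, and let $h:=\beta\vp-|x|^2$. If $f\ge0$ and $\int_\Omega f=v$, then \eqref{kernel} and \eqref{jensen} give $\int_{B_1(x)}e^{np|w_f|}dy\le C(2+|x|)^C$. Define $c_f$ by $\int_\Omega e^{n(h+w_f+c_f)}dx=v$. By H\"older's inequality $c_f\to\infty$ as $\beta\to\infty$, uniformly in $f$. If $x_0\in S_\vp$, then for large $\beta$
\[
\beta^{-2n}\le C\Big(\int_{B_{1/\beta}(x_0)}e^{nh/2}dx\Big)^2\le C\int_\Omega e^{n(h+w_f)}dx,
\]
so $c_f\le2\log\beta+C$. For fixed $\beta$ and large $M$, the map $f\mapsto e^{n(h+w_f+c_f)}$ preserves the set $\{f\ge0:\int_\Omega f=v,\ \|e^{|x|}f\|_{L^p}\le M\}$. As in Lemma \ref{wells} it has a fixed point. This gives a solution $u=h+w+c$ with volume $v$, which is bounded above.

Let $K:=\max\{0,\sup u\}$ and $\ve_\pm:=\frac1\gamma\int_\Omega V^\pm e^{nu}dx$, so that $\ve_++\ve_-\le\ve$. From \eqref{kernel} and the inequality $\log^+\frac1{|x-y|}\le K+\log^+\frac{e^{-K}}{|x-y|}$ we obtain
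\[
\pm w(x)\le\ve_\pm K+C\log(2+|x|),
\]
with $C$ independent of $\beta$. The upper bound for $w$ yields $(1-\ve_+)K\le c+C$. Since $\ve_-\le\ve(1-\ve_+)$, it follows that
\[
(1-\ve)c-C_R\le u-\beta\vp\le C_R\log\beta\quad\text{on }B_R .
\]
We conclude by taking $R=k$ and $\beta=\beta_k$ large. \hfill$\square$

\section{Proof of Theorem \ref{t4}}

\subsection{Estimates for entire solutions}

Let $\Delta^2u=e^{4u}$ in $\R^4$ with $\Lambda=\int e^{4u}dx<\infty$. Put $\alpha:=\Lambda/\gamma=2\Lambda/\Lambda_1$ and $\mu:=\Lambda^{-1}e^{4u}dx$. By \cite{Lin} (see also \cite[Theorem 1]{Mar0}), $u$ is the sum of a polynomial of degree at most two which is bounded above, and of the function
\[
\alpha\int\log\frac{|y|}{|x-y|}\,d\mu(y)=-(\alpha+o(1))\log|x|\qquad(|x|\to\infty).
\]
After a rigid motion the polynomial is a constant minus
\[
P(x)=\sum_{j=1}^4a_jx_j^2,\qquad0\le a_1\le\dots\le a_4 .
\]
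Let $d_0$ be the number of vanishing $a_j$. The integral term is at least $-\alpha\log(1+|x|)-C$, so the finiteness of $\Lambda$ forces $4\alpha>d_0$. It follows that $e^{4u}$ is bounded and that $\int|x|^sd\mu<\infty$ for $0\le s<4\alpha-d_0$. We can therefore write
\begin{equation}\label{rep}
u=c+w-P,\qquad w(x):=\alpha\int\log\frac1{|x-y|}\,d\mu(y).
\end{equation}
Conversely, by \cite{WY}, every $\alpha\in(0,2)$ and every choice of $a_1,\dots,a_4>0$ is realized by some solution.

Symmetry in the case $a_1>0$ goes back to \cite{Lin}. We need monotonicity as well, and we must allow $a_j=0$. We use moving planes in the integral form of \cite{CLO}.

\begin{lem}\label{sym}
After a translation in the directions with $a_j=0$, the function $w$ is even in each $x_j$ and non-increasing in each $|x_j|$.
\end{lem}

\begin{proof}
Fix $j$. Let $\Sigma_\lambda:=\{x_j>\lambda\}$ and let $x^\lambda$ be the reflection of $x$ in $\de\Sigma_\lambda$. We allow $\lambda\ge0$ if $a_j>0$ and $\lambda\in\R$ if $a_j=0$, so that $P(x)\ge P(x^\lambda)$ on $\Sigma_\lambda$. With $f:=e^{4u}$ we have
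\begin{equation}\label{mp}
w_\lambda(x):=w(x)-w(x^\lambda)=\frac1\gamma\int_{\Sigma_\lambda}\log\Big(\frac{|x^\lambda-y|}{|x-y|}\Big)\big(f(y)-f(y^\lambda)\big)dy .
\end{equation}
For $x,y\in\Sigma_\lambda$ the kernel is positive and at most $\log(1+2(x_j-\lambda))+\log^+\frac1{|x-y|}$. Also $f(y)-f(y^\lambda)\le4f(y)w_\lambda^+(y)$. Multiply \eqref{mp} by $f$ and integrate over $N_\lambda:=\Sigma_\lambda\cap\{w_\lambda>0\}$. This gives
\[
\int_{N_\lambda}fw_\lambda\,dx\le C\Big(\int_{N_\lambda}\log(1+2(x_j-\lambda))f\,dx+\|f\|_{L^2(N_\lambda)}\Big)\int_{N_\lambda}fw_\lambda\,dx .
\]
So $N_\lambda=\emptyset$ whenever the bracket is small, and in particular for large $\lambda$.

Let $\lambda_0$ be the infimum of the allowed $\lambda$ such that $N_{\lambda'}=\emptyset$ for all $\lambda'\ge\lambda$. It is finite because $w\to-\infty$ at infinity. We have $f(x)\le f(x^{\lambda_0})$ on $\Sigma_{\lambda_0}$. By \eqref{mp}, either $f$ and $w$, and hence $P$, are symmetric in $\de\Sigma_{\lambda_0}$, or $w_{\lambda_0}<0$ on $\Sigma_{\lambda_0}$. In the second case the bracket tends to zero as $\lambda\to\lambda_0$, by dominated convergence, so no $\lambda<\lambda_0$ can be allowed. If $a_j=0$, we conclude that $w$ is symmetric in $\de\Sigma_{\lambda_0}$ and monotone in $x_j$ on $\Sigma_{\lambda_0}$. If $a_j>0$, both cases give $\lambda_0=0$, and we repeat the argument from the other side.
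\end{proof}

Let $x'$ consist of $d$ of the coordinates of $x$, and let $s\ge0$ be such that $\int|x|^sd\mu<\infty$. We have the Pohozaev-type identity
\begin{multline}\label{poho}
(d+s)\int|x'|^sd\mu=4\int|x'|^s\,x'\cdot\nabla_{x'}P\,d\mu\\
+2\alpha\iint\frac{(|x'|^sx'-|y'|^sy')\cdot(x'-y')}{|x-y|^2}\,d\mu(x)\,d\mu(y).
\end{multline}
To prove it, let $\chi$ be a radially decreasing cut-off function and $X:=\chi(x/R)|x'|^sx'$. In $\int\operatorname{div}X\,d\mu=-4\int X\cdot\nabla u\,d\mu$ insert
\begin{equation}\label{grad}
\nabla u(x)=-\nabla P(x)-\frac1\gamma\int\frac{x-y}{|x-y|^2}e^{4u(y)}dy
\end{equation}
and symmetrize the double integral. Then let $R\to\infty$. The term with $P$ converges monotonically. The other terms converge by dominated convergence, since $|\nabla X|\le C|x|^s$.

Three special cases with $s=0$ will be used. Taking $x'=x_j$ gives $8a_j\int x_j^2d\mu\le1$. Taking $x'=x$ gives $\alpha<2$ if $P\not\equiv0$. Finally,
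\begin{equation}\label{flat}
\text{if $P$ is independent of $d\le 3$ of the coordinates, then }\alpha>d/2 .
\end{equation}

\begin{lem}\label{height}
Let $1\le d\le3$, $\alpha>d/2$ and $\alpha\ge1$. If $a_{d+1}\ge1$ and $a_4\le Ka_{d+1}$, then the constant in \eqref{rep} satisfies $c\le C(\alpha,K)$.
\end{lem}

\begin{proof}
Translate as in Lemma \ref{sym}. Write $x=(x',x'')$ with $x'=(x_1,\dots,x_d)$, and put $\ell:=a_{d+1}^{-1/2}\le1$. Then $\int|x''|^2d\mu\le\ell^2$. Fix $s\in(0,1)$ and $\theta\in(0,\frac14)$ with $2\alpha(1-4\theta)>d+s$. Since $d_0\le d$, the moment $I:=\int|x'|^sd\mu$ is finite and \eqref{poho} applies. The numerator in its double integral is at least $\frac12(|x'|^s+|y'|^s)|x'-y'|^2$. Hence
\[
(d+s)I\ge2\alpha\Big(I-\iint|x'|^s\frac{|x''-y''|^2}{|x-y|^2}\,d\mu(x)\,d\mu(y)\Big).
\]
We split the last integral into three parts. The set $\{|x'|\le\ell\}$ contributes at most $\ell^s$. The set $\{|x'|>\ell,\ |x'-y'|>\theta|x'|\}$ contributes at most
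\[
\theta^{-2}\ell^{s-2}\iint|x''-y''|^2d\mu\,d\mu\le C\ell^s .
\]
By Lemma \ref{sym}, each coordinate marginal of $\mu$ has density at most $\frac1{2|t|}$ at $t$. Using a coordinate with $|x_j|\ge|x'|/2$, we get $\mu\{y:|x'-y'|\le\theta|x'|\}\le4\theta$. So the remaining part is at most $4\theta I$.

By the choice of $\theta$ we obtain $I\le C\ell^s$, and so $\int|y|^sd\mu\le C\ell^s$. On $B_\ell$ we therefore have
\[
w\ge-\alpha\int\log(\ell+|y|)\,d\mu(y)\ge-\alpha\log\ell-C,\qquad P\le K .
\]
Since $\int_{B_\ell}e^{4u}dx\le\Lambda$, this gives $c\le(\alpha-1)\log\ell+C\le C$.
\end{proof}

\subsection{Non-existence}

Let the solutions $u_k$ have volume $\Lambda$ and tend to $+\infty$ uniformly on a segment. Denote by $\mu_k,c_k,w_k,P_k,a_{j,k}$ the quantities introduced above. By Fubini's theorem there is a point $x_k$ on the segment with $\int\log^+\frac1{|x_k-y|}d\mu_k(y)\le C$. Then $w_k(x_k)\le C$, and hence
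\begin{equation}\label{ck}
c_k\to+\infty .
\end{equation}
For $x\in B_1(x_k)$ we have
\[
w_k(x)-w_k(x_k)\ge-\alpha\int\log\Big(1+\frac1{|x_k-y|}\Big)d\mu_k(y)\ge-C .
\]
On the half of this ball where $\nabla P_k(x_k)\cdot(x-x_k)\le0$, it follows that $u_k\ge u_k(x_k)-a_{4,k}-C$. The volume bound forces $a_{4,k}\to\infty$. If $\alpha>3/2$, Lemma \ref{height} with $d=3$ and $K=1$ now contradicts \eqref{ck}. This proves the last statement of the theorem.

Suppose next that $(u_k)$ blows up along the function $\vp$ in \eqref{quad}. The Hessians $\nabla^2w_k$ are bounded in $L^1_\loc$. So \eqref{prof} implies $\nabla^2P_k/\beta_k\to-\nabla^2\vp$, in the original coordinates. Thus $a_{d+1,k},\dots,a_{4,k}$ are all comparable to $\beta_k$. If $d=0$, we get $P_k\not\equiv0$ and $\alpha<2$. If $d\ge1$, Lemma \ref{height} and \eqref{ck} show that $\alpha<1$ or $\alpha\le d/2$. These are the stated conditions.

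\subsection{Existence}

For $d=0$ and $\alpha<2$, let $u$ be a solution from \cite{WY} with $P=-\vp$, and put $u_k(x):=u(kx)+\log k$. The case $d=1$ is contained in Theorem \ref{t3}.

Let $d\in\{2,3\}$ and $\alpha\le d/2$, and write $x'=(x_1,\dots,x_d)$. For small $\ve>0$ let $u_\ve$ be a solution from \cite{WY} with volume $\Lambda$ and $P=P_\ve:=\ve|x'|^2-\vp$. By Lemma \ref{sym},
\begin{equation}\label{gauss}
e^{4u_\ve}\le M_\ve e^{-4P_\ve},\qquad M_\ve:=e^{4u_\ve(0)} .
\end{equation}

We claim that $M_\ve\to0$ as $\ve\to0$. Otherwise $r_\ve:=M_\ve^{-1/4}$ is bounded along a sequence. The solutions $u_\ve(r_\ve x)+\log r_\ve$ are non-positive and vanish at $0$. By \eqref{grad} their gradients are locally bounded, so a subsequence converges locally uniformly. The limit has volume $\alpha'\gamma$ with $0<\alpha'\le\alpha$. Since the kernel in \eqref{grad} vanishes at infinity, the limit satisfies \eqref{grad} with a polynomial independent of $x'$. Then \eqref{flat} gives $\alpha'>d/2$, a contradiction.

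So $\ell:=M_\ve^{-1/d}\to\infty$. Integrating \eqref{gauss} gives $\Lambda\le CM_\ve\ve^{-d/2}$, that is, $\ve\le C\ell^{-2}$. By \eqref{gauss} and since $d\ge2$,
\[
|\nabla w_\ve(x)|\le\frac C\ell+CM_\ve\int_{|x'-y'|<\ell}\frac{dy'}{|x'-y'|}\le\frac C\ell .
\]
With $R:=\ell^{7/8}$ we obtain, locally uniformly in $\R^4$,
\[
u_\ve(Rx)+\log R=R^2\vp(x)+\Big(\frac78-\frac d4\Big)\log\ell+o(1).
\]
These solutions have volume $\Lambda$, and they blow up along $\vp$ as $\ve\to0$. \hfill$\square$

\begin{rem}\label{rem}
Let $m\ge3$, $\Omega=\R^n$, $V_k\equiv1$ and $\vp=-|x|^2-|x|^{n-2}$. Then \eqref{prof} forces $v_k<\Lambda_1$ for large $k$, if $(v_k)$ is bounded. Indeed, by \cite{Mar0} the analogue of \eqref{grad} holds with a polynomial $P_k$ of degree at most $n-2$. As above, the coefficients of $\nabla^2P_k/\beta_k$ converge to those of $-\nabla^2\vp$, so $P_k$ is uniformly convex for large $k$. Let $x_k$ be its minimum point. The proof of \eqref{poho} with the field $x-x_k$ gives $1-v_k/\Lambda_1=\int(x-x_k)\cdot\nabla P_k\,d\mu_k>0$.
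\end{rem}

\section{Proof of Theorem \ref{t5}}

\subsection{The limit problem on an ellipse}

For $q\in(0,\frac12]$ let $\Gamma\subset\R^2\times\{0\}\subset\R^n$ be the ellipse parametrized by $\Gamma(\theta)=e^{i\theta}+qe^{-i\theta}$. It is the set where
\[
\Theta(Y):=\frac{Y_1^2}{(1+q)^2}+\frac{Y_2^2}{(1-q)^2}
\]
equals $1$. Let $\sigma$ be the image on $\Gamma$ of $d\theta/2\pi$. From $\Gamma(\theta)-\Gamma(\theta')=(e^{i\theta}-e^{i\theta'})(1-qe^{-i(\theta+\theta')})$ one gets the classical expansion
\begin{equation}\label{fourier}
\log\frac1{|\Gamma(\theta)-\Gamma(\theta')|}=\sum_{s\ge1}\Big(\frac{1+q^s}s\cos s\theta\cos s\theta'+\frac{1-q^s}s\sin s\theta\sin s\theta'\Big).
\end{equation}

\begin{lem}\label{stab}
Let $\sigma_A$, for a sequence $A\to\infty$, be probability measures on $\R^n$ such that each $e^{|\zeta|}\sigma_A$ has a bounded density. Assume that for all $\xi\in\R^n$ and $0<\rho<1$
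\begin{equation}\label{tight}
\int e^{|\zeta|}d\sigma_A\le C,\qquad\int_{B_\rho(\xi)}\log\Big(\frac1{|\xi-\zeta|}\Big)e^{|\zeta|}d\sigma_A(\zeta)\le C\sqrt\rho+\frac1A .
\end{equation}
Let $|V_A|\le C$ and $1/C\le W_A\le C$, with $V_A\sigma_A\rightharpoonup\bar V\sigma$ and $W_A\sigma_A\rightharpoonup\bar W\sigma$ for constants $\bar V,\bar W$. Assume that $\kappa:=nv\bar V/(\gamma\bar W)$ satisfies
\begin{equation}\label{nonres}
\kappa(1\pm q^s)\ne2s\quad\text{for all integers }s\ge1 .
\end{equation}
Then for large $A$ the map
\[
T_Aw(\xi):=\frac v{\gamma\int W_Ae^{nw}d\sigma_A}\int\log\Big(\frac1{|\xi-\zeta|}\Big)V_A(\zeta)e^{nw(\zeta)}d\sigma_A(\zeta)
\]
has a continuous fixed point $w_A$ with $n|w_A(\xi)|\le C+\frac23|\xi|$.
\end{lem}

\begin{proof}
Let $X$ be the Banach space of continuous functions on $\R^n$ which are $o(|\xi|)$ at infinity, with norm $\sup|w|/(1+|\xi|)$. Define $T$ like $T_A$, with $\sigma,\bar V,\bar W$ in place of $\sigma_A,V_A,W_A$. This is a smooth compact map on $X$, and $Tw$ depends only on $w|_\Gamma$. By \eqref{fourier}, $w_0:=T0$ vanishes on $\Gamma$, so $Tw_0=w_0$. Moreover
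\[
DT(w_0)\phi(\xi)=\kappa\int\log\Big(\frac1{|\xi-\zeta|}\Big)\Big(\phi(\zeta)-\int\phi\,d\sigma\Big)d\sigma(\zeta).
\]
On $\Gamma$ this operator annihilates constants, and it multiplies $\cos s\theta$ and $\sin s\theta$ by $\kappa(1\pm q^s)/(2s)$. By \eqref{nonres}, $I-DT(w_0)$ is injective, hence invertible. So there is a closed ball $\mathcal B\subset X$ centred at $w_0$, of radius at most $\frac1{2n}$, such that $I-T$ has no zero on $\de\mathcal B$ and has Leray--Schauder degree $\pm1$.

For $w\in\mathcal B$ we have $n|w|\le C+\frac23|\xi|$, and \eqref{tight} gives $|T_Aw|\le C\log(2+|\xi|)$. Each $T_A$ is continuous and compact on $\mathcal B$. Replacing $|\xi-\zeta|$ by $\max\{|\xi-\zeta|,\rho\}$ in the kernel turns $T_Aw$ into a function with Lipschitz constant $C/\rho$. By \eqref{tight}, the error is at most $C(\sqrt\rho+1/A)$. Two facts follow. For any $w_A\in\mathcal B$, the sequence $T_Aw_A$ has a convergent subsequence in $X$. If $w_A\to w$, then $T_Aw_A\to Tw$.

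Consequently, for large $A$ no convex combination of $T$ and $T_A$ has a fixed point on $\de\mathcal B$, since a limit of such points would be a fixed point of $T$. The homotopy invariance of the degree completes the proof.
\end{proof}

\subsection{Gathering the volume near an ellipse}

Let $\lambda:=\frac l{2j}$ and $x_0=0$. After a rotation, $x=(y,z,t)\in\R^2\times\R^{n-2-l}\times\R^l$ and $\ker D\tau(0)=\{t=0\}$. Then $(y,z,\tau)$ is a chart near the closure of a small neighbourhood $U\Subset\Omega$ of $0$, and in $U$ we have \eqref{normal} and
\begin{equation}\label{graph}
|t|\le C(|y|^2+|z|^2+|\tau|).
\end{equation}
Fix a large integer $A$. Choose positive integers $i_0$ and $K$ with $2^{-i_0}\le A^{-2}$ and $K\ge\|V\|_{L^\infty}^2A^4$, and put $J:=i_0K$. If \eqref{integ} holds, let $\ve:=1/A$. Otherwise $\ve=\ve(A)$ is a large number, fixed in Step 3. We put $L:=\log\beta$ and $r_0:=(A/(\ve L))^{1/4}$. In Steps 1--3 the number $A$ is fixed and $\beta\to\infty$. All estimates are uniform in $q\in(0,\frac12]$, and constants $C$ without a subscript do not depend on $A$.

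\medskip
\noindent\emph{Step 1: a square on which $V$ is almost constant on average.}
Let $\pi$ be the probability measure on $\R^{n-2}$ proportional to $\exp(-n\ve L|z|^2-n\beta|\tau|^{2j})\,dz\,d\tau$. Write $V|_U$ in the chart, extend it by zero, and set $\tilde V(y):=\int V(y,z,\tau)\,d\pi$.

Let $E_i$ denote averaging over the dyadic subsquares of generation $i$ of $2^Jr_0[-2,2]^2$. The differences $E_{(i+1)i_0}\tilde V-E_{ii_0}\tilde V$, $0\le i<K$, are orthogonal in $L^2$. So for some $i$ this difference has mean square at most $A^{-4}$ on some square $y_*+r[-2,2]^2$ of generation $ii_0$. Here $r_0\le r\le2^Jr_0$ and $|y_*|\le2^{J+2}r_0$. Let $\bar V_A$ be the mean of $\tilde V$ on this square. Since $2^{-i_0}\le A^{-2}$, every Lipschitz function $\chi$ satisfies
\begin{equation}\label{avg}
\Big|\int_{[-2,2]^2}\big(\tilde V(y_*+rY)-\bar V_A\big)\chi(Y)\,dY\Big|\le CA^{-2}\|\chi\|_{W^{1,\infty}([-2,2]^2)} .
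\end{equation}
The quantities $r$, $y_*$ and $\bar V_A$ do not depend on $q$.

Put $Y:=(y-y_*)/r$, $\xi:=(Y,z/r,t/r)$ and
\[
h:=\beta\vp-A(\Theta(Y)-1)^2-\ve L(|z|^2+|t|^4),\qquad I:=\int_\Omega e^{nh}dx .
\]
The function $h$ is polyharmonic because $m\ge3$. Let $\sigma_A$ be the image of $I^{-1}e^{nh}\mathbf 1_\Omega\,dx$ under $x\mapsto\xi$, and let $V_A,W_A$ be $V,W$ written in the variable $\xi$.

\medskip
\noindent\emph{Step 2: the contribution of $U$.}
Let $\pi_A$ be the probability measure on $\R^2$ proportional to $e^{-nA(\Theta-1)^2}dY$. In the coordinates $Y=\varrho\,\Gamma(\theta)$ it is the product of $d\theta/2\pi$ and a measure in $\varrho$ which concentrates at $1$. Hence $\pi_A\rightharpoonup\sigma$ as $A\to\infty$. For each fixed $C_1$ we also have, uniformly in $A$ and $Y_0$,
\begin{equation}\label{frost}
\int e^{C_1|Y|}d\pi_A\le C,\qquad\int_{|Y-Y_0|<\rho}e^{C_1|Y|}d\pi_A\le C\rho .
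\end{equation}
The density of $\pi_A$ has $W^{1,\infty}$-norm at most $CA$ on $[-2,2]^2$, and the mass of $\pi_A$ outside this square is at most $C/A$.

In the variables $(Y,z,\tau)$ we have $\mathbf 1_Ue^{nh}dx=I_0\,g\,d\pi_A\,d\pi$. Here $I_0=\beta^{-\lambda+o(1)}$ is a constant and
\[
g=\mathbf 1_U\,e^{-n\ve L|t|^4}\mathcal J/\mathcal J(0)\le C,
\]
where $\mathcal J$ is the Jacobian of the chart. In probability with respect to $\pi_A\otimes\pi$ we have $y=O(L^{-1/4})$, $z=O(L^{-1/2})$ and $\tau=O(\beta^{-1/(2j)})$. By \eqref{graph}, $t=O(L^{-1/2})$. Therefore, as $\beta\to\infty$,
\begin{equation}\label{prob}
g\to1\quad\text{and}\quad\xi-(Y,0,0)\to0\quad\text{in probability.}
\end{equation}
For large $\beta$ we have $|y_*|^2\le r$, so \eqref{graph} gives $|\xi|\le C(1+|Y|+(|z|+|\tau|)/r)$ on $U$. Also $\int e^{C(|z|+|\tau|)/r}d\pi\to1$. By \eqref{frost}, the part of $e^{|\xi|}\sigma_A$ coming from $U$ has mass at most $C$, and it gives mass at most $C\rho$ to every ball of radius $\rho$. This part therefore satisfies \eqref{tight} without the term $1/A$.

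\medskip
\noindent\emph{Step 3: the contribution of $\Omega\setminus U$.}
Let $\rho_1>0$ satisfy $B_{\rho_1}\subset U$. We have $Ar^{-4}\ge2^{-4J}\ve L$, and $|\xi|\le C_AL^{1/4}|x|$ outside $U$. So for large $\beta$
\[
nh+|\xi|\le n\beta\vp-\delta L|x|^2\quad\text{on }\Omega\setminus U,\qquad\delta:=2^{-4J}\ve/C .
\]
We claim that for some $\delta'>0$ and all large $\beta$
\begin{equation}\label{far}
\int_{\Omega\setminus U}e^{nh+|\xi|}dx\le\beta^{-\lambda-2\delta'} .
\end{equation}
The region $|x|\ge R$ contributes $O(\beta^{-\lambda-1})$ if $\delta R^2\ge2(\lambda+1)$. If \eqref{integ} is not assumed, we choose $\ve$ so large that this holds with $R=\rho_1$. If \eqref{integ} holds, we use $e^{n\beta\vp}\le C_c(\beta|\vp|)^{-c}$. The region $|x|<R$ then contributes $O(\beta^{-c-\delta\rho_1^2})$ for every $c<\lambda$. In both cases \eqref{far} follows.

Thus $I=(1+o(1))I_0$. The part of $e^{|\xi|}\sigma_A$ coming from $\Omega\setminus U$ has mass at most $\beta^{-\delta'}$ and density at most $\beta^{\lambda+1}$. The integral of $\log^+\frac1{|\xi-\cdot|}$ against it tends to zero uniformly in $\xi$, as one sees by splitting at distance $\beta^{-\lambda-1}$ from $\xi$.

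\medskip
\noindent\emph{Step 4: conclusion.}
For each $A$ we now fix a large $\beta=\beta_A$. By Steps 2 and 3 we can arrange \eqref{tight}. By \eqref{avg}, \eqref{prob} and \eqref{far} we can also arrange
\[
\Big|\int\phi\,d\sigma_A-\int\phi(Y,0,0)\,d\pi_A\Big|+\Big|\int\phi\,(V_A-\bar V_A)\,d\sigma_A\Big|\le\frac CA\|\phi\|_{W^{1,\infty}}
\]
for all $\phi$. Finally we require
\[
r+|y_*|\le\frac1A,\qquad A+\frac1r+|\log I+\lambda L|\le\frac LA,\qquad(1+\ve)L\le\frac\beta A .
\]
Along a subsequence $\bar V_A\to\bar V$. Put $\bar W:=1$ if $W=1$ and $\bar W:=\bar V$ if $W=V$. The number $\kappa$ in Lemma \ref{stab} does not depend on $q$, and \eqref{nonres} excludes only finitely many $q\in(0,\frac12]$. Fix any other $q$. Lemma \ref{stab} gives fixed points $w_A$, and we define
\[
u_A(x):=h(x)+w_A(\xi)+\frac1n\log\frac v{I\int W_Ae^{nw_A}d\sigma_A} .
\]
Then $\int_\Omega We^{nu_A}dx=v$. The identity $w_A=T_Aw_A$ reads
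\[
w_A(\xi)=\frac1\gamma\int_\Omega\log\Big(\frac r{|x-\tilde x|}\Big)V(\tilde x)e^{nu_A(\tilde x)}d\tilde x,
\]
so $(-\Delta)^mu_A=Ve^{nu_A}$ in $\Omega$. By \eqref{tight}, the region $\{|\xi|>R\}$ has volume at most $Ce^{-R/3}$. Hence the volume concentrates at $0$ as $A\to\infty$.

Since $Ar^{-4}\le\ve L$, on $B_R$ we have $|h-\beta\vp|\le C_R(A+\ve L)$ and $|w_A|\le C_R/r$. Therefore
\[
\Big|u_A-\beta\vp-\frac\lambda nL\Big|\le C_R\Big(\ve+\frac1A\Big)L\quad\text{on }B_R,
\]
with $C_R$ independent of $A$. It follows that $u_A/\beta_A-\vp\to0$ uniformly on $\Omega\cap B_R$. If \eqref{integ} holds, then $\ve=1/A$, and so $u_A-\beta_A\vp\to+\infty$ uniformly on $B_R$. Taking $R=k$ and $u_k:=u_A$ with $A=A(k)$ large proves the theorem. \hfill$\square$

\end{document}
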